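\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem*{Th}{Theorem}
\newtheorem*{VF}{Vectorial Fundamental Transformation}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}

\renewcommand{\t}{{\operatorname{t}}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\D}{{\partial}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cF}{{\mathcal F}}

\begin{document}

\title{The Vectorial Fundamental Transformations\\
that Preserve the Lam\'e Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the vectorial fundamental transformations that
preserve the Lam\'e equations of orthogonal nets, in any dimension.
Modulo the vectorial Ribaucour transformations of Liu and Ma\~nas,
they are in bijection with the quadratic relations among the Lam\'e
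coefficients of the background. It follows that the Ribaucour
constraints are necessary on a generic background, and that no
solution is lost by imposing them on the Cartesian one. On suitable
Egorov backgrounds, however, we obtain a continuum of solutions, no
two of which are joined by a sequence of Ribaucour transformations.
\end{abstract}
\newpage

{\bf 1}. Conjugate nets and their reductions are a meeting point of
classical Differential Geometry and the theory of integrable systems.
The basic transformation of conjugate nets is the fundamental
transformation of Jonas and Eisenhart \cite{eis}, and for each
reduction one has to decide which fundamental transformations respect
it. For orthogonal nets, which are governed by the Lam\'e equations
\cite{dar,z}, the Ribaucour transformation does. Liu and Ma\~nas
\cite{lm} extended this fact to vectorial transformations: they found
two constraints on the transformation data which are sufficient for
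the Lam\'e equations to be preserved.

Here we give constraints which are necessary and sufficient, and we
solve them. Each transformation that preserves the Lam\'e equations
has an invariant, which is a relation
\[
\sum_\alpha\varepsilon_\alpha w_i^\alpha w_j^\alpha=0,\qquad
i\neq j,\quad\varepsilon_\alpha=\pm1,
\]
among finitely many systems $w^\alpha$ of Lam\'e coefficients with the
given rotation coefficients. The invariant is trivial exactly for the
transformations of \cite{lm}. Every relation occurs, and it determines
the transformation up to a vectorial Ribaucour transformation. We also
find the least dimension of the data needed to realize a given
relation.

The note is arranged as follows. In \S 2 we review the vectorial
fundamental transformation and introduce the quadratic relations. The
classification is proved in \S 3. In \S 4 we deduce that the
constraints of \cite{lm} are necessary for generic backgrounds, and
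also for data of small dimension when the Laplace sequences do not
terminate. In \S 5 we treat two examples, the Cartesian background and
an Egorov background; the second shows that the new transformations
reach solutions which Ribaucour transformations cannot. Earlier work
is discussed in \S 6.

\medskip

{\bf 2}. The discussion is local. Functions are real analytic germs at
the origin in $\bu=(u_1,\dotsc,u_N)$, $N\geq2$, vectors are columns,
and $\D_i=\D/\D u_i$. The rotation coefficients of a conjugate net
obey the Darboux equations
\begin{equation}\label{dar}
\D_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad i,j,k\ \text{distinct}.
\end{equation}
Its tangent vectors and its Lam\'e coefficients solve, respectively,
\begin{align}
\D_j\xi_i&=\beta_{ij}\xi_j,\qquad i\neq j,\label{X}\\
\D_j\eta_i&=\beta_{ji}\eta_j,\qquad i\neq j.\label{H}
\end{align}
Vector solutions $\xi$ of \eqref{X} and $\eta$ of \eqref{H} have a
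matrix potential $\Omega(\xi,\eta)$, defined up to a constant by
$\D_i\Omega(\xi,\eta)=\xi_i\eta_i^\t$. By \emph{data of dimension $r$}
we mean a triple $(\xi,\eta,\Omega)$ in which $\xi$ and $\eta$ are
$\R^r$-valued and $\Omega=\Omega(\xi,\eta)$ is invertible. Our
$\eta_i^\t$ is the $\xi_i^*$ of \cite{lm}. We recall from
\cite{dsm,lm}:

\begin{VF}
For data $(\xi,\eta,\Omega)$ put
\[
\hat\xi_i=\Omega^{-1}\xi_i,\qquad
\hat\eta_i=(\Omega^\t)^{-1}\eta_i,\qquad
\hat\beta_{ij}=\beta_{ij}-\eta_j^\t\Omega^{-1}\xi_i .
\]
Then $\hat\beta$ solves \eqref{dar}, and $\hat\xi$, $\hat\eta$ solve
\eqref{X}, \eqref{H} for $\hat\beta$. Solutions $X$ of \eqref{X} and
scalar solutions $H$ of \eqref{H} are carried to the solutions
\begin{equation}\label{vecfun}
\hat X_i=X_i-\Omega(X,\eta)\hat\xi_i,\qquad
\hat H_i=H_i-\hat\eta_i^\t\Omega(\xi,H).
\end{equation}
\end{VF}

To keep track of \eqref{vecfun} without integration constants we use,
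for each $i$, the ring of formal pseudodifferential operators in
$u_i$. In this ring we write $D_i$, or just $D$, for the operator
$\D_i$, and $^*$ for the formal adjoint. The rules we need are
\begin{equation}\label{rules}
D^{-1}f=\sum_{n\geq0}(-1)^n(\D_i^nf)D^{-n-1},\qquad
D^{-1}(\D_if)D^{-1}=fD^{-1}-D^{-1}f .
\end{equation}
The first formula of \eqref{vecfun} is represented by the operators
\[
T_i=1-\hat\xi_i^\t D_i^{-1}\eta_i .
\]
Two sets of data define \emph{the same transformation}
$T:\beta\to\hat\beta$ if they give the same $\hat\beta$ and the same
$T_1,\dotsc,T_N$. For instance, $(\xi,\eta,\Omega)$ and
$(A\xi,B\eta,A\Omega B^\t)$ do so for constant invertible $A$ and $B$.
We call data \emph{minimal} if the $r$ components of $\xi$ are
linearly independent solutions of \eqref{X} and those of $\eta$ are
linearly independent solutions of \eqref{H}. The identity has $r=0$.

The composition law below is that of \cite{dsm}, in operator form.

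\begin{lem}\label{group}
Vectorial fundamental transformations can be inverted and composed,
and the operators $T_i$ are inverted and multiplied accordingly. Any
data can be replaced by minimal data, of no larger dimension, defining
the same transformation.
\end{lem}
\begin{proof}
The data $(\hat\xi,-\hat\eta,\Omega^{-1})$ take $\hat\beta$ to
$\beta$. Since $\D_i\Omega^{-1}=-\hat\xi_i\hat\eta_i^\t$, the second
rule in \eqref{rules} shows that their operators are
\begin{equation}\label{inv}
1+\xi_i^\t D^{-1}\hat\eta_i=T_i^{-1}.
\end{equation}
Given data $(\xi',\eta',\Omega')$ for $\hat\beta$, choose potentials
$A=\Omega(\hat\xi,\eta')$ and $B=\Omega(\xi',\hat\eta)$.
Differentiation shows that
\[
\begin{pmatrix}\xi_i\\ \xi_i'+B\xi_i\end{pmatrix},\qquad
\begin{pmatrix}\eta_i\\ \eta_i'+A^\t\eta_i\end{pmatrix},\qquad
\begin{pmatrix}1&0\\B&1\end{pmatrix}
\begin{pmatrix}\Omega&0\\0&\Omega'\end{pmatrix}
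\begin{pmatrix}1&A\\0&1\end{pmatrix}
\]
are data for $\beta$. They give the coefficients
$\hat\beta_{ij}-(\eta_j')^\t\hat\xi_i'$ and the operators
\[
1-(\hat\xi_i-A\hat\xi_i')^\t D^{-1}\eta_i
-(\hat\xi_i')^\t D^{-1}(\eta_i'+A^\t\eta_i),
\]
which equal $T_i'T_i$ by \eqref{rules}.

If the components of $\xi$ are dependent, we may assume that the last
one vanishes. The last row of $\Omega$ is then constant, and a change
of basis for $\eta$ turns it into $(0,\dotsc,0,1)$. Deleting the last
components, row and column now changes neither $\hat\beta$ nor $T_i$.
A dependence among the components of $\eta$ is removed in the same
way, with columns in place of rows.
\end{proof}

Let $\cH$ be the real vector space of scalar solutions of \eqref{H}.
For $\R^m$-valued solutions $a,c$ of \eqref{H} we write
$a\otimes c=\sum_\alpha a^\alpha\otimes c^\alpha\in\cH\otimes\cH$. The
tensor $\sigma=a\otimes c$ is \emph{orthogonal} if $a_i^\t c_j=0$ for
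all $i\neq j$, and we attach to it the operators
$\sigma_i=a_i^\t D_i^{-1}c_i$.

\begin{lem}\label{inj}
An orthogonal tensor with $\sigma_1=\dots=\sigma_N=0$ is zero.
\end{lem}
\begin{proof}
Put $K_{ij}(\bu,\bv)=a_i(\bu)^\t c_j(\bv)$, and let $\bu,\bv$ differ
only in the $j$-th coordinate. By \eqref{rules} and analyticity,
$\sigma_j=0$ gives $K_{jj}(\bu,\bv)=0$. For $i\neq j$ we get
$\D K_{ij}/\D u_j=\beta_{ji}(\bu)K_{jj}=0$, hence
$K_{ij}(\bu,\bv)=K_{ij}(\bv,\bv)=0$. Thus, for fixed $i$ and $\bu$,
the functions $K_{ij}(\bu,\cdot)$ form a solution of \eqref{H} whose
$j$-th member vanishes on the $j$-th coordinate line through $\bu$. By
\eqref{H} and induction on the order, all its derivatives vanish at
$\bu$. So all $K_{ij}$ are zero, and $\sigma=0$.
\end{proof}

A symmetric orthogonal tensor will be called a \emph{quadratic
relation}, and the vector space of these is denoted by $\cQ(\beta)$.
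Each $q\in\cQ(\beta)$ can be written as
\begin{equation}\label{diag}
q=\sum_\alpha\varepsilon_\alpha\,w^\alpha\otimes w^\alpha,\qquad
\sum_\alpha\varepsilon_\alpha w_i^\alpha w_j^\alpha=0\quad(i\neq j),
\end{equation}
with linearly independent $w^\alpha\in\cH$ and
$\varepsilon_\alpha=\pm1$. Let $n_\pm(q)$ be the numbers of positive
and negative signs. Then
\begin{equation}\label{index}
q=\eta\otimes\chi+\chi\otimes\eta\ \text{ for some $\R^r$-valued }
\eta,\chi\iff r\geq\max\{n_+(q),n_-(q)\}.
\end{equation}
Indeed, such a tensor, as a quadratic form on the dual of $\cH$,
vanishes on a subspace of codimension at most $r$. Conversely, a
single square, or a difference of two squares, is a product of two
linear forms.

\medskip

{\bf 3}. The Lam\'e equations consist of \eqref{dar} and
\begin{equation}\label{lame}
L_{ij}:=\D_i\beta_{ij}+\D_j\beta_{ji}
+\sum_{k\neq i,j}\beta_{ki}\beta_{kj}=0,\qquad i\neq j .
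\end{equation}
For a solution $\xi$ of \eqref{X} we set
\[
\theta_i=\D_i\xi_i+\sum_{k\neq i}\beta_{ki}\xi_k,\qquad
G=\sum_k\xi_k\xi_k^\t .
\]
As in Lemmas 1 and 2 of \cite{lm}, equations \eqref{dar} and \eqref{X}
give
\begin{equation}\label{basic}
\D_j\theta_i=\beta_{ji}\theta_j+L_{ij}\xi_j\quad(i\neq j),\qquad
\D_iG=\xi_i\theta_i^\t+\theta_i\xi_i^\t .
\end{equation}
A \emph{vectorial Ribaucour transformation} is one that can be defined
by data satisfying the constraints of Liu and Ma\~nas,
\begin{equation}\label{rib}
\theta_i=\eta_i,\qquad G=\Omega+\Omega^\t .
\end{equation}

We start with two identities valid for arbitrary data. The quantities
$\hat\theta_i$ and $\hat L_{ij}$ are formed from $\hat\xi$ and
$\hat\beta$.

\begin{lem}\label{ident}
One has
\begin{align}
\hat\theta_i&=\Omega^{-1}(\theta_i-G\hat\eta_i),\label{htheta}\\
\hat L_{ij}&=L_{ij}-\hat\eta_j^\t\theta_i-\hat\eta_i^\t\theta_j
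+\hat\eta_i^\t G\hat\eta_j .\label{hL}
\end{align}
\end{lem}
\begin{proof}
Put $f_{kj}=\hat\eta_j^\t\xi_k$ for all $k,j$, so that
$\hat\beta_{kj}=\beta_{kj}-f_{kj}$ for $k\neq j$. Since
$\Omega\,\D_i\hat\xi_i=\D_i\xi_i-f_{ii}\xi_i$, we have
$\Omega\hat\theta_i=\theta_i-\sum_kf_{ki}\xi_k$, which is
\eqref{htheta}. Next,
\[
\D_i\hat\beta_{ij}=\D_i\beta_{ij}-\hat\eta_j^\t\D_i\xi_i
-(\beta_{ij}-f_{ij})f_{ii}.
\]
Add the same expression with $i,j$ exchanged and
$\sum_{k\neq i,j}(\beta_{ki}-f_{ki})(\beta_{kj}-f_{kj})$. The result
is
$L_{ij}-\hat\eta_j^\t\theta_i-\hat\eta_i^\t\theta_j+\sum_kf_{ki}f_{kj}$,
which is \eqref{hL}.
\end{proof}

From now on $\beta$ solves the Lam\'e equations.

\begin{lem}\label{crit}
The coefficients $\hat\beta$ solve the Lam\'e equations if and only if
there are an $\R^r$-valued solution $\chi$ of \eqref{H} and a
potential $\Pi=\Omega(\xi,\chi)$ such that
\begin{align}
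&\theta_i=\Pi\eta_i+\Omega\chi_i,\label{c1}\\
&G=\Omega\Pi^\t+\Pi\Omega^\t,\label{c2}\\
&\eta_i^\t\chi_j+\chi_i^\t\eta_j=0,\qquad i\neq j.\label{c3}
\end{align}
\end{lem}
\begin{proof}
When \eqref{c1} and \eqref{c2} are inserted in \eqref{hL} the terms
containing $\Pi$ cancel, and
\begin{equation}\label{hL2}
\hat L_{ij}=-(\eta_i^\t\chi_j+\chi_i^\t\eta_j).
\end{equation}
This proves sufficiency.

Assume now that $\hat L_{ij}=0$. By \eqref{basic} for $\hat\xi$, the
vectors $\hat\theta_i$ solve \eqref{H} for $\hat\beta$, and the
constant in $\Lambda=\Omega(\hat\xi,\hat\theta)$ can be chosen so that
\[
\Lambda+\Lambda^\t=\sum_k\hat\xi_k\hat\xi_k^\t
=\Omega^{-1}G(\Omega^\t)^{-1}.
\]
Define $\chi_i=\hat\theta_i+\Lambda^\t\eta_i$ and $\Pi=\Omega\Lambda$.
For $j\neq i$,
\[
\D_j\chi_i=(\hat\beta_{ji}+\hat\xi_j^\t\eta_i)\hat\theta_j
+\beta_{ji}\Lambda^\t\eta_j=\beta_{ji}\chi_j ,
\]
and $\D_i\Pi=\xi_i\eta_i^\t\Lambda+\xi_i\hat\theta_i^\t=\xi_i\chi_i^\t$.
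The normalization of $\Lambda$ is \eqref{c2}. By \eqref{htheta},
\[
\Pi\eta_i+\Omega\chi_i
=\Omega(\Lambda+\Lambda^\t)\eta_i+\Omega\hat\theta_i
=G\hat\eta_i+\Omega\hat\theta_i=\theta_i ,
\]
which is \eqref{c1}. Finally, \eqref{c3} follows from \eqref{hL2}.
\end{proof}

The constraints \eqref{rib} are the case $\chi=0$, $\Pi=1$. In general
\eqref{c3} says that
\begin{equation}\label{q}
q=\eta\otimes\chi+\chi\otimes\eta
\end{equation}
is a quadratic relation. Its meaning appears when one considers the
operators which represent the map $\xi\mapsto\theta$,
\[
J_i=D_i+\sum_{k\neq i}\beta_{ki}D_i^{-1}\beta_{ki},
\]
and the operators $\hat J_i$ built in the same way from $\hat\beta$.

\begin{lem}\label{pull}
If \eqref{c1}--\eqref{c3} hold, then
\begin{equation}\label{TJT}
T_i^*\hat J_iT_i=J_i-q_i,\qquad i=1,\dotsc,N .
\end{equation}
\end{lem}
\begin{proof}
Fix $i$. Let $P=D^{-1}\eta_i$, $Z_i=1$ and $Z_k=D^{-1}\beta_{ki}$ for
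$k\neq i$, and define $\hat Z_k$ likewise from $\hat\beta$. For
$k\neq i$ we have $\hat Z_kT_i=Z_k-\hat\xi_k^\t P$, because both sides
become $\hat\beta_{ki}T_i$ when multiplied by $D$ on the left. Hence
\begin{equation}\label{JT}
\hat J_iT_i=DT_i+\sum_{k\neq i}\hat\beta_{ki}(Z_k-\hat\xi_k^\t P)
=J_i-\hat\theta_i^\t P-\hat\eta_i^\t\sum_k\xi_kZ_k .
\end{equation}
Similarly
\[
\sum_k\xi_kZ_k=D^{-1}\xi_i(J_i-q_i)+\Pi P+\Omega D^{-1}\chi_i ,
\]
because, by \eqref{c1}, left multiplication by $D$ turns both sides
into $\xi_iJ_i+\theta_i$. Moreover \eqref{htheta}, \eqref{c1} and
\eqref{c2} give
\begin{equation}\label{htheta2}
\hat\theta_i=\chi_i-\Pi^\t\hat\eta_i .
\end{equation}
Substituting the last two formulas in \eqref{JT} we obtain
\[
\hat J_iT_i=(1-\hat\eta_i^\t D^{-1}\xi_i)(J_i-q_i).
\]
By \eqref{inv} the first factor on the right is $(T_i^{-1})^*$.
\end{proof}

The constraints can be solved by integrating a linear system.

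\begin{lem}\label{exist}
Let $\eta,\chi$ be $\R^r$-valued solutions of \eqref{H} which satisfy
\eqref{c3}. Then the system
\begin{equation}\label{frob}
\begin{aligned}
\D_j\xi_i&=\beta_{ij}\xi_j\quad(j\neq i),&\qquad
\D_i\xi_i&=-\sum_{k\neq i}\beta_{ki}\xi_k+\Pi\eta_i+\Omega\chi_i,\\
\D_i\Omega&=\xi_i\eta_i^\t,&\D_i\Pi&=\xi_i\chi_i^\t
\end{aligned}
\end{equation}
for $(\xi,\Omega,\Pi)$ is completely integrable. Its solution with
$\xi_i(0)=0$, $\Omega(0)=1$, $\Pi(0)=0$ satisfies \eqref{c1} and
\eqref{c2}.
\end{lem}
\begin{proof}
The Frobenius conditions for $\Omega$ and $\Pi$ follow from \eqref{X}
and \eqref{H}. Those for $\xi_i$ in two directions different from $i$
follow from \eqref{dar}. By the computation that gives \eqref{basic},
the condition for $\xi_i$ in the directions $i,j$ is
\[
\D_j(\Pi\eta_i+\Omega\chi_i)-\beta_{ji}(\Pi\eta_j+\Omega\chi_j)
=L_{ij}\xi_j .
\]
The left side is $\xi_j(\chi_j^\t\eta_i+\eta_j^\t\chi_i)$, so both
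sides vanish. Equation \eqref{c1} is part of the system. By
\eqref{basic} and \eqref{c1} the matrix $G-\Omega\Pi^\t-\Pi\Omega^\t$
is constant, and it vanishes at the origin.
\end{proof}

We can now give the classification.

\begin{Th}
Let $\beta$ be a solution of the Lam\'e equations.
\begin{enumerate}
\item A vectorial fundamental transformation $T$ of $\beta$, with data
$(\xi,\eta,\Omega)$, preserves the Lam\'e equations if and only if
\eqref{c1}--\eqref{c3} hold for some solution $\chi$ of \eqref{H} and
some potential $\Pi=\Omega(\xi,\chi)$.
\item In that case the quadratic relation
$q(T)=\eta\otimes\chi+\chi\otimes\eta$ depends only on $T$. It is zero
if and only if $T$ is a vectorial Ribaucour transformation.
\item Every $q\in\cQ(\beta)$ equals $q(T)$ for some $T$. The least
dimension of data for such a $T$ is $\max\{n_+(q),n_-(q)\}$.
\item $q(T)=q(T')$ if and only if $T'=R\circ T$ for a vectorial
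Ribaucour transformation $R$.
\end{enumerate}
Thus the transformations of $\beta$ which preserve the Lam\'e
equations, taken modulo vectorial Ribaucour transformations, are in
bijection with $\cQ(\beta)$.
\end{Th}
\begin{proof}
Part 1 is Lemma \ref{crit}. By \eqref{TJT} the operators $q_i$ depend
only on $T$, and by Lemma \ref{inj} so does $q$. For data satisfying
\eqref{rib} we may take $\chi=0$, so $q(T)=0$.

Conversely, let $q(T)=0$ and use minimal data. The components of
$\eta$ are independent, so $\eta\otimes\chi+\chi\otimes\eta=0$ forces
$\chi=A\eta$ with $A$ constant and skew-symmetric. Then
$B=\Pi+\Omega A$ is constant, and \eqref{c1}, \eqref{c2} become
\[
\theta_i=B\eta_i,\qquad G=\Omega B^\t+B\Omega^\t .
\]
If $v^\t B=0$, then $\sum_k(v^\t\xi_k)^2=v^\t Gv=0$, and $v=0$ by
minimality. So $B$ is invertible. The data $(\xi,B\eta,\Omega B^\t)$
define $T$ and satisfy \eqref{rib}. This proves part 2.

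Part 3 follows from \eqref{index} and Lemmas \ref{crit} and
\ref{exist}. For part 4 put $R=T'\circ T^{-1}$. By Lemma \ref{group}
it is a vectorial fundamental transformation between two solutions of
the Lam\'e equations. Applying \eqref{TJT} to $T$, $T'$ and $R$ we get
\[
T_i^*\,q(R)_i\,T_i=q(T')_i-q(T)_i .
\]
By Lemma \ref{inj}, $q(R)=0$ exactly when $q(T')=q(T)$, and part 2
applies.
\end{proof}

The Theorem concerns rotation coefficients, and the new nets are
recovered as follows. Take $(\xi,\Omega,\Pi)$ from Lemma \ref{exist}.
Let $(Y,F,F')$ be the solution of \eqref{frob} with $N$ rows such that
$Y_i(0)$ is the $i$-th canonical vector of $\R^N$ and $F(0)=F'(0)=0$.
The first integral used in that lemma gives
$\sum_kY_k\xi_k^\t=F\Pi^\t+F'\Omega^\t$. The vectors
$\hat X_i=Y_i-F\hat\xi_i$ solve \eqref{X} for $\hat\beta$, and the
computation \eqref{JT}, together with \eqref{htheta2}, yields
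\[
\D_i\hat X_i+\sum_{k\neq i}\hat\beta_{ki}\hat X_k
=F'\eta_i+F\chi_i-F\hat\theta_i-\sum_kY_k\xi_k^\t\hat\eta_i=0 .
\]
These frame equations have skew-symmetric coefficient matrices, so the
$\hat X_i$ are orthonormal. For $H\in\cH$ the map
\[
\hat x=\Omega(Y,H)-F\Omega^{-1}\Omega(\xi,H)
\]
satisfies $\D_i\hat x=\hat H_i\hat X_i$, and it is an orthogonal net
wherever no $\hat H_i$ vanishes. The frame $\hat X$ is also the image
under \eqref{vecfun} of the original orthonormal frame $X$, for
suitable integration constants, once $X-Y$ is appended to $\xi$ and
$N$ zeros to $\eta$. This enlargement does not change $T$.

\medskip

{\bf 4}. By the Theorem, the constraints \eqref{rib} account for all
the transformations of $\beta$ that preserve the Lam\'e equations
exactly when $\cQ(\beta)=0$. We now show that this is the generic
situation.

Write $q$ as in \eqref{diag}, and put $w_i=(w_i^\alpha)_\alpha$,
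$w_i^{(n)}=\D_i^nw_i$ and
$\langle a,c\rangle=\sum_\alpha\varepsilon_\alpha a^\alpha c^\alpha$.
If $q_i\neq0$, there is a least $n$ with
$\langle w_i^{(n)},w_i\rangle\not\equiv0$. Differentiation shows that
$\langle w_i^{(a)},w_i^{(b)}\rangle$ vanishes for $a+b<n$ and equals
$(-1)^b\langle w_i^{(n)},w_i\rangle$ for $a+b=n$. By symmetry $n$ is
even, say $n=2m_i$, and $w_i^{(m_i)}$ is not a null vector. If $q_i=0$
all these products vanish, and we set $m_i=\infty$.

\begin{lem}\label{orth}
If $i\neq j$, $a\leq2m_i$ and $b\leq2m_j$, then
$\langle w_i^{(a)},w_j^{(b)}\rangle=0$.
\end{lem}
\begin{proof}
We use induction on $a+b$, starting from \eqref{diag}. By symmetry
assume $a\geq1$. Then
\[
\langle w_i^{(a)},w_j^{(b)}\rangle
=\D_i\langle w_i^{(a-1)},w_j^{(b)}\rangle
-\langle w_i^{(a-1)},\D_j^b(\beta_{ij}w_i)\rangle .
\]
By \eqref{H}, $\D_j^b(\beta_{ij}w_i)$ is a combination of $w_i$ and of
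the $w_j^{(n)}$ with $n<b$. Hence both terms vanish.
\end{proof}

Solutions of the Lam\'e equations depend on $N(N-1)/2$ functions of
two variables. Specifically, the restriction of
$\gamma_{ij}=\frac12(\D_i\beta_{ij}-\D_j\beta_{ji})$ to the
$(u_i,u_j)$-plane can be prescribed freely for each $i<j$
\cite{bms,bs}. The hypothesis of the next result therefore excludes
only countably many algebraic conditions on these free data.

\begin{pro}\label{generic}
Suppose that, for each $i<j$, the Taylor coefficients of the
restriction of $\gamma_{ij}$ to the $(u_i,u_j)$-plane are
algebraically independent over $\Q$. Then $\cQ(\beta)=0$. Hence every
vectorial fundamental transformation of $\beta$ that preserves the
Lam\'e equations is a vectorial Ribaucour transformation.
\end{pro}
\begin{proof}
Let $q\neq0$. By Lemma \ref{inj} there is an $i$ with $q_i\neq0$. Fix
$j\neq i$ and put $d=2m_i+2$. Applying $\D_i$ to
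$\langle w_i^{(d-2)},w_j\rangle=0$ we find
\begin{equation}\label{elim}
\beta_{ij}=-\frac{\langle w_i^{(d-1)},w_j\rangle}
{\langle w_i^{(d-2)},w_i\rangle}.
\end{equation}
Let $A$ consist of the components of $w_i$ and the $\beta_{ki}$,
$k\neq i$. Let $B$ consist of the components of $w_j$ and the
$\beta_{kj}$, $k\neq i,j$. Denote by $\cF_{s,t}$ the field generated
over $\Q$ by $\D_i^aA$, $a\leq s$, and $\D_j^bB$, $b\leq t$.

By \eqref{elim}, $\beta_{ij}\in\cF_{d-1,0}$. Hence
$\D_iB\subset\cF_{d-1,0}$ by \eqref{dar} and \eqref{H}, and so
$\D_i\cF_{s,0}\subset\cF_{s+1,0}$ for $s\geq d-1$. In particular
$\D_i\beta_{ij}\in\cF_{d,0}$. Now \eqref{dar}, \eqref{H} and
\eqref{lame} give $\D_jA\subset\cF_{d,0}$. Therefore
\[
\gamma_{ij}\in\cF_{d,0},\qquad\D_j\cF_{s,t}\subset\cF_{s+d,t+1}.
\]
The $(n+1)^2$ functions $\D_j^b\D_i^a\gamma_{ij}$, $a,b\leq n$, thus
lie in $\cF_{d+n+nd,\,n}$, a field with $O(n)$ generators. For large
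$n$ they satisfy a nontrivial polynomial identity over $\Q$.
Evaluating it at the origin contradicts the hypothesis.
\end{proof}

For data of small dimension an explicit hypothesis is enough. Given
$i\neq j$, the Laplace sequence of \eqref{H} in the variables
$u_i,u_j$ is governed by $h_0=\beta_{ji}$ and
\[
h_1=\beta_{ij}\beta_{ji}-\D_i\D_j\ln h_0,\qquad
h_{n+1}=h_n-\D_i\D_j\ln(h_0\dotsm h_n),\quad n\geq1 .
\]
The sequence \emph{terminates} if some $h_n$ vanishes identically.

\begin{pro}\label{low}
Suppose that the Laplace sequence terminates for no ordered pair
$i\neq j$. Then every vectorial fundamental transformation with data
of dimension $r<N/2$ that preserves the Lam\'e equations is a
vectorial Ribaucour transformation.
\end{pro}
\begin{proof}
Let $q\in\cQ(\beta)$ and $i\neq j$. Define $v_{-1}=w_j$, $v_0=w_i$ and
$v_{n+1}=\D_iv_n-v_n\,\D_i\ln(h_0\dotsm h_n)$ for $n\geq0$. By
induction, $\D_jv_n=h_nv_{n-1}$ for $n\geq0$. Let $W$ be the span of
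the $v_n$, $n\geq0$, over the field of meromorphic germs. It is also
the span of the $w_i^{(n)}$.

As $W$ has finite dimension, there is a finite relation
$\sum_{n\geq a}c_nv_n=0$ with $a\geq0$ and $c_a\neq0$. Applying $\D_j$
gives a relation whose lowest term is $c_ah_av_{a-1}$. After $a+1$
such steps we find $w_j\in W$. So $W$ is stable under $\D_j$ and
contains all the $w_j^{(n)}$. If $q_i=0$, then $W$ is totally
isotropic, and $q_j=0$ as well.

Consequently, if $q\neq0$ then no $q_i$ vanishes. By Lemma \ref{orth}
the $N$ vectors $w_i^{(m_i)}$ are then mutually orthogonal and not
null, so $n_+(q)+n_-(q)\geq N$. By part 3 of the Theorem, $q$ requires
data with $2r\geq N$.
\end{proof}

One cannot allow $r=N/2$ in this statement. For $N=2$ and
$\beta_{12}=\beta_{21}=1$ all $h_n$ equal $1$, while
$\eta_1=\eta_2=e^{u_1+u_2}$ and $\chi_1=-\chi_2=e^{-u_1-u_2}$ give a
nonzero relation with $r=1$.

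\medskip

{\bf 5}. When $\cQ(\beta)\neq0$ there are new transformations, and we
may ask whether they produce new solutions. For the Cartesian
background they do not.

\begin{pro}
Every solution of the Lam\'e equations that is a vectorial fundamental
transform of $\beta=0$ is also a vectorial Ribaucour transform of
$\beta=0$.
\end{pro}
\begin{proof}
Here $\cH=\bigoplus_i\cH^{(i)}$, where the elements of $\cH^{(i)}$
have a function of $u_i$ as $i$-th member and all other members zero.
Since $u_i$ and $u_j$ are independent variables, an orthogonal tensor
has no component in $\cH^{(i)}\otimes\cH^{(j)}$ for $i\neq j$. So any
$q\in\cQ(0)$ has the form \eqref{q} with an orthogonal splitting
$\R^r=\bigoplus_iV_i$ and $\eta_i(u_i),\chi_i(u_i)\in V_i$. The
solution in Lemma \ref{exist} then has $\xi_i\in V_i$ and block
diagonal $\Omega,\Pi$, each block being found from ordinary
differential equations in one variable. Hence
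$\eta_j^\t\Omega^{-1}\xi_i=0$ for $i\neq j$. Every $q$ is thus
realized by a transformation from $0$ to $0$, and part 4 of the
Theorem gives the claim.
\end{proof}

The answer is different for the following Egorov background. Let
$b(x)$ be analytic near $0$ and satisfy no algebraic differential
equation. By H\"older's theorem \cite{hol} one may take
$b(x)=\Gamma(1+x)$. For any $N\geq2$ put
\begin{equation}\label{ego}
\beta_{12}=\beta_{21}=b(x),\qquad x=u_1-u_2,
\end{equation}
with all other $\beta_{ij}$ zero. This solves the Lam\'e equations.
With $\varphi'(x)=b(x)$, the vectors
\[
w_1=(\cos\varphi,-\sin\varphi)^\t,\qquad
w_2=(\sin\varphi,\cos\varphi)^\t,\qquad w_i=0\quad(i>2)
\]
solve \eqref{H}, and $w\otimes w\in\cQ(\beta)$. For $i=1,2$ we have
$J_i=D_i+bD_i^{-1}b$, and \eqref{rules} gives
$w_i^\t D_i^{-1}w_i=J_i^{-1}$.

For $\lambda\geq0$ let $T^\lambda:\beta\to\beta^\lambda$ be given by
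Lemma \ref{exist} with $\eta=w$ and $\chi=-\lambda^2w/2$. The data
have dimension two, $\beta^\lambda$ solves the Lam\'e equations, and
$\beta^0=\beta$. By \eqref{TJT},
\begin{equation}\label{Tl}
(T_i^\lambda)^*J_i^\lambda T_i^\lambda=J_i+\lambda^2J_i^{-1},
\qquad i=1,2 .
\end{equation}

To compare the $\beta^\lambda$ we need to understand the vectorial
fundamental transformations $S$ from $\beta$ to itself. We restrict
everything to the $(u_1,u_2)$-plane, where \eqref{X} and \eqref{H}
both reduce to
\begin{equation}\label{plane}
\D_2\psi_1=b\psi_2,\qquad\D_1\psi_2=b\psi_1 .
\end{equation}
Since $S$ does not change $\beta$, its operators have the form
\begin{equation}\label{S}
S_i=1-a_i^\t D_i^{-1}c_i,\qquad a_1^\t c_2=a_2^\t c_1=0,
\end{equation}
with vector solutions $a,c$ of \eqref{plane}. The derivation
$p=\D_1+\D_2$ preserves \eqref{plane}. We let it act on operators
through their coefficients.

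\begin{lem}\label{comm}
Operators of the form \eqref{S} satisfy $p(S_1)=p(S_2)=0$.
\end{lem}
\begin{proof}
Exchanging $u_1$ and $u_2$ replaces $b(x)$ by $b(-x)$, so it is enough
to treat $S_1$. We will show that $p(S_1)\neq0$ would put infinitely
many independent integrals in a finitely generated differential field.
From \eqref{rules}, \eqref{plane} and \eqref{S},
\begin{equation}\label{lax}
[J_1,S_1]=-(\D_1a_1+ba_2)^\t D_1^{-1}c_1
-a_1^\t D_1^{-1}(\D_1c_1+bc_2)=p(S_1).
\end{equation}

\emph{Dressing.} The equation $\rho=-b\,(z+\rho+\D_x)^{-1}b$
determines recursively a series $\rho=\sum_{n\geq1}\rho_nz^{-n}$ of
differential polynomials in $b$, with
\begin{equation}\label{rho}
\rho_{2n+1}=-b\,b^{(2n)}+\text{terms of degree at least four}.
\end{equation}
Choose $I_n(x)$ with $I_n'=\rho_n$, and put
$g(x,z)=\exp\sum_nI_nz^{-n}$ and $\psi_1=ge^{zu_1}$. The equation for
$\rho$ says that $J_1\psi_1=z\psi_1$. So the operator $W$ with symbol
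$g$ satisfies $J_1W=WD_1$ and $p(W)=0$. For $A=W^{-1}S_1W$, equation
\eqref{lax} reads $p(A)=[D_1,A]$. This means that the symbol
$A(u_1,z)$ does not depend on $u_2$. Set $Z=\psi_1^{-1}S_1\psi_1$.
Since $p^j(S_1)=W(\D_1^jA)W^{-1}$,
\begin{equation}\label{Z}
p^jZ=\psi_1^{-1}p^j(S_1)\psi_1
=\sum_{n\geq0}\frac{\D_z^ng}{n!\,g}\,\D_1^{n+j}A(u_1,z),
\qquad j\geq0.
\end{equation}

\emph{Comparison of two lines.} Choose a small $\tau$ such that
$b_0=b(u_1)$ and $b_\tau=b(u_1-\tau)$ are differentially algebraically
independent. This is possible. By the hypothesis on $b$, a nonzero
differential polynomial over $\Q$ in $b(u)$ and $b(v)$ cannot vanish
for all $(u,v)$, so it excludes only a discrete set of $\tau$, and
there are countably many such polynomials. Independence over $\Q$
implies independence over $\R$, because constants are differentially
algebraic.

Let $\cF_0$ be the differential field of functions of $u_1$ generated
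over $\R$ by $b_0$ and $b_\tau$. Let $\cF$ be the differential field
generated over $\cF_0$ by the restrictions of $a_1$ and $c_1$ to the
lines $u_2=0$ and $u_2=\tau$. By \eqref{lax}, $p^j(S_1)$ is an
iterated commutator of $S_1$ with $J_1$. So on both lines its
coefficients belong to $\cF$, and therefore so do those of $p^jZ$. Put
\[
y=\frac{g(u_1-\tau,z)}{g(u_1,z)}=\exp\sum_{n\geq1}Y_nz^{-n},\qquad
Y_n=I_n(u_1-\tau)-I_n(u_1).
\]
Formula \eqref{Z} and the Leibniz rule give
\begin{equation}\label{two}
Z\big|_{u_2=\tau}=\sum_{j\geq0}\frac{\D_z^jy}{j!\,y}\,
(p^jZ)\big|_{u_2=0}.
\end{equation}
Assume that $p(S_1)\neq0$. By \eqref{Z},
$pZ=f(u_1)z^{-m}+O(z^{-m-1})$ for some $m$ and some nonzero $f\in\cF$,
and $p^jZ=O(z^{-m})$ for all $j\geq1$. The coefficient of $z^{-m-n-1}$
on the right of \eqref{two} is $-nfY_n$ plus a polynomial in
$Y_1,\dotsc,Y_{n-1}$ over $\cF$. By induction, all $Y_n$ lie in $\cF$.

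\emph{The contradiction.} We use two theorems on differential fields
of characteristic zero. If integrals of elements of a field introduce
no new constants and are algebraically dependent over it, then a
nontrivial linear combination of them with constant coefficients lies
in the field (Ostrowski \cite{ost}). An intermediate differential
field of a finitely generated differential field extension is finitely
generated (Kolchin \cite[Chapter II]{kol}).

We have $Y_n'=\rho_n[b_\tau]-\rho_n[b_0]\in\cF_0$. By the second
theorem, $\cF_0(Y_1,Y_3,\dotsc)$ is generated by finitely many of the
$Y_{2n+1}$, so these are algebraically dependent over $\cF_0$. By the
first, some nontrivial finite real combination
$\sum_nk_nY_{2n+1}$ lies in $\cF_0$. Then
$\sum_nk_n(\rho_{2n+1}[b_\tau]-\rho_{2n+1}[b_0])$ is the total
derivative of a rational differential function of the independent
quantities $b_0,b_\tau$. Its variational derivative with respect to
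$b_0$ must vanish. But by \eqref{rho} that derivative is a polynomial
with linear part $2\sum_nk_nb_0^{(2n)}\neq0$.
\end{proof}

\begin{pro}\label{new}
For $\lambda,\mu\geq0$ with $\lambda\neq\mu$, no finite sequence of
vectorial Ribaucour transformations takes $\beta^\lambda$ to
$\beta^\mu$. In particular, no $\beta^\lambda$ with $\lambda>0$ can be
reached from \eqref{ego} by Ribaucour transformations.
\end{pro}
\begin{proof}
Let $R$ be the composition of such a sequence. Then
$S=(T^\mu)^{-1}\circ R\circ T^\lambda$ takes $\beta$ to itself, and
\eqref{TJT}, \eqref{Tl} give
\begin{equation}\label{norm}
S_i^*(J_i+\mu^2J_i^{-1})S_i=J_i+\lambda^2J_i^{-1},\qquad i=1,2 .
\end{equation}
On the plane write $S_i$ as in \eqref{S}. These operators depend only
on $a\otimes c$, so we may take the components of $a$, and those of
$c$, linearly independent. The tensor $pa\otimes c+a\otimes pc$ is
orthogonal, and it vanishes by Lemmas \ref{comm} and \ref{inj}. Hence
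\[
pa=Ca,\qquad pc=-C^\t c
\]
for a constant real matrix $C$. Define the $2\times2$ matrix $M(z)$ by
\[
M_{ij}(z)=\delta_{ij}-a_i^\t(z-C^\t)^{-1}c_j .
\]
It is rational in $z$ with real coefficients, and $pM=0$.

Consider formal solutions $\psi=(\psi_1,\psi_2)^\t$ of \eqref{plane}
that equal $e^{zu_1}$ times a Laurent series in $z^{-1}$ with
coefficients depending on $x$. They satisfy $p\psi=z\psi$,
$\psi_2=D_1^{-1}b\psi_1$ and $J_1\psi_1=z\psi_1$. Since
$\D_i(c_1\psi_1+c_2\psi_2)=p(c_i\psi_i)$, the vector
$P=(z-C^\t)^{-1}(c_1\psi_1+c_2\psi_2)$ satisfies $\D_iP=c_i\psi_i$. By
\eqref{S} it follows that $(M\psi)_i=\psi_i-a_i^\t P$ is again such a
solution, with first component $S_1\psi_1$. The same computation for
$S_1^*=1+c_1^\t D_1^{-1}a_1$ produces the matrix $M(-z)^\t$. Put
\[
E(z)=(z^2+\mu^2)M(-z)^\t M(z)-(z^2+\lambda^2).
\]
By \eqref{norm} the formal solution $E\psi$ has zero first component,
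so $E\psi=0$.

The function $\psi_1$ in the proof of Lemma \ref{comm} provides such a
solution with leading term $(1,0)^\t e^{zu_1}$. Exchanging the indices
$1$ and $2$, we find that $E$ also annihilates a solution with leading
term $(0,1)^\t e^{zu_2}$. Thus $E=0$. Now take $z=\sqrt{-1}\,\kappa$,
with $\kappa$ strictly between $\lambda$ and $\mu$ and with $\pm z$
not poles of $M$. Then
\[
\overline{M(z)}^{\,\t}M(z)
=\frac{\lambda^2-\kappa^2}{\mu^2-\kappa^2}.
\]
The left side is positive semidefinite and the right side is a
negative multiple of the identity, which is impossible.
\end{proof}

The proof applies equally near any other point at which
$\beta^\lambda$ and $\beta^\mu$ are defined, so shrinking the domain
does not remove the obstruction.

\medskip

{\bf 6}. The scalar theory is in the books of Darboux \cite{dar} and
Eisenhart \cite{eis}. After \cite{lm}, the vectorial Ribaucour
transformation was reduced to Egorov nets in \cite{lm2}, discretized
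in \cite{dol}, and extended to arbitrary Euclidean submanifolds by
Dajczer, Florit and Tojeiro \cite{dft}. These works build
transformations from constraints of the type \eqref{rib}. We know of
no earlier classification of all the vectorial fundamental
transformations between solutions of the Lam\'e equations. Ganzha
\cite{gan} proved that for $N=3$ iterated Ribaucour transformations
realize every finite jet. Proposition \ref{new} is compatible with
this, since it concerns exact equality.

The quadratic relations themselves are known from other problems. For
surfaces, \eqref{diag} is the condition by which Schief and
Konopelchenko \cite{sk} define O surfaces, and \eqref{frob} has the
form of their linear representation. Their B\"acklund transformation
is a constrained Ribaucour transformation. In $N$ dimensions,
\eqref{diag} describes the purely nonlocal Hamiltonian operators of
Gibbons, Lorenzoni and Raimondo \cite{glr}. What is added here is that
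these relations form a complete invariant for transformations.

Two further ideas are borrowed. System \eqref{frob} can be read as the
frame equations of a flat submanifold with flat normal bundle in a
pseudo-Euclidean space, and Lemma \ref{exist} was suggested by the use
of Ribaucour transformations to remove normal directions in
\cite{dft}; see also \cite{bhl,fer}. The representation of binary
Darboux transformations by pseudodifferential operators comes from the
theory of the KP hierarchy \cite{oev}.

\newpage

\end{document}
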